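\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{main1}{Main Theorem 1}
\newtheorem*{main2}{Main Theorem 2}
\newtheorem*{hypa1}{Hypothesis $\mathscr{A}_1(f)$}
\newtheorem*{hypa2}{Hypothesis $\mathscr{A}_2(F)$}
\newtheorem*{hypb1}{Hypothesis $\mathscr{B}_1(f)$}
\newtheorem*{hypb2}{Hypothesis $\mathscr{B}_2(F)$}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\title[On Helfgott's theorems on average root numbers]
{On average root numbers in families of elliptic curves:
a short proof of Helfgott's theorems}
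\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be an elliptic curve over $\Q(T)$ with a place of multiplicative
reduction. Helfgott proved that the root numbers of its fibres average to
zero, assuming the square-free conjecture for one polynomial attached to $\E$
and Chowla's conjecture for another. We give a short proof of his theorems,
over the integers and over the rationals, with the same hypotheses and
conclusions. Each local root number is multiplied by Hilbert symbols taken in
the fields of definition of the singular fibres. This leaves the global
product unchanged, and removes the need for a Euclidean algorithm on Jacobi
symbols.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with an informal account. Definitions and exact statements follow in
\S\ref{sec:overview}.

\subsection{Summary}
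Let $\E$ be an elliptic curve over $\Q(T)$, and let $W(\E(t))=\pm1$ be the root
number of its fibre at $t\in\Q$. Helfgott \cite{He} found that $W(\E(x/y))$
differs from $\lambda(M(x,y))$ by a factor that is nearly determined by
congruences and inequalities on $x$ and $y$. Here $\lambda$ is the Liouville
function, and $M$ is the binary form whose zeros are the multiplicative fibres.
Cancellation in $\lambda(M(x,y))$ therefore passes to the root number. Our aim
is to reach this conclusion quickly, from standard facts on elliptic curves,
Rohrlich's local formulae and Hilbert's product formula. No result of \cite{He}
is assumed.

\subsection{The main difficulty}
Write the fibre at $x/y$ as $Y^2=X^3+a(x,y)X+b(x,y)$, and let $P$ be an
irreducible factor of $M$. A large prime $p\mid P(x,y)$ contributes
\[
-\leg{6b(x,y)}{p}
\]
to the root number. The minus signs produce $\lambda$. What is left is a Jacobi
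symbol whose two entries both vary, and it has to be shown that such a symbol
cannot undo the cancellation in $\lambda$.

Let $\theta$ be a root of $P(T,1)$. If $p\mid P(x,y)$, then $x\equiv\theta y$
modulo some prime of $\Q(\theta)$ above $p$. As $b$ has even degree, $6b(x,y)$ is
congruent modulo that prime to a square times the \emph{constant}
$\gamma=6b(\theta,1)$. The troublesome Legendre symbols are thus Hilbert symbols of
the single pair $(\gamma,x-\theta y)$, and the product of the Hilbert symbols
over all places is $1$.

\section{Overview}\label{sec:overview}

\subsection{Preliminaries}
\subsubsection{Places and forms}
A \emph{form} is a homogeneous element of $\Z[x,y]$. Setting $T=x/y$, we label
each place of $\Q(T)$ (trivial on $\Q$) by a primitive irreducible form $P$; the
place at infinity has the label $y$. Put
\[
M=\prod_{\text{$\E$ is multiplicative at $P$}}P,\qquad
B=\prod_{\substack{\text{every quadratic twist}\\ \text{of $\E$ is bad at $P$}}}P .
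\]
Both forms are square-free. Scaling them by constants has no effect on the
hypotheses below.

\subsubsection{Averages}
A \emph{sector} is a connected component of the complement in $\R^2$ of finitely
many lines through the origin (possibly none). A \emph{cell} is a set
$S\cap(\mathbf u+L)$, with $S$ a sector, $\mathbf u\in\Z^2$ and $L$ a subgroup of
finite index in $\Z^2$. Following \cite{He}, we say that a function $f$ has
\emph{strong zero average}
\begin{itemize}
\item \emph{over the integers} if, for each arithmetic progression, the mean of
$f(n)$ over its terms in $[1,N]$ tends to $0$ as $N\to\infty$;
\item \emph{over $\Z^2$} if, for each cell $C$, the mean of $f(x,y)$ over
$C\cap[-N,N]^2$ tends to $0$;
\item \emph{over the rationals} if, for each cell $C$ containing a coprime pair,
the mean of $f(x/y)$ over the coprime pairs in $C\cap[-N,N]^2$ tends to $0$.
\end{itemize}
Undefined terms, such as $\lambda(0)$ or the root number of a singular fibre,
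count as $0$.

\subsection{Assumptions}
Let $f\in\Z[T]$, and let $F$ be a form.

\begin{hypa1}
The number of $n\in[1,N]$ with $p^2\mid f(n)$ for some prime $p>\sqrt n$ is $o(N)$.
\end{hypa1}
\begin{hypa2}
The number of coprime $(x,y)\in[-N,N]^2$ with $p^2\mid F(x,y)$ for some prime
$p>\max(|x|,|y|)$ is $o(N^2)$.
\end{hypa2}
\begin{hypb1}
The function $\lambda\circ f$ has strong zero average over the integers.
\end{hypb1}
\begin{hypb2}
The function $\lambda\circ F$ has strong zero average over $\Z^2$.
\end{hypb2}

These are the hypotheses of \cite[\S2.2]{He}; cases in which they hold are listed
there and in \cite[\S2]{De1}. A conditional statement will carry its hypotheses in
parentheses.

\subsection{Main results}
The following are the two main theorems of \cite{He}.

\begin{main1}[$\mathscr A_1(B(T,1))$, $\mathscr B_1(M(T,1))$]
If $\E$ is an elliptic curve over $\Q(T)$ with $M(T,1)$ non-constant, then
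$W(\E(t))$ has strong zero average over the integers.
\end{main1}

\begin{main2}[$\mathscr A_2(B)$, $\mathscr B_2(M)$]
If $\E$ is an elliptic curve over $\Q(T)$ with $M$ non-constant, then
$W(\E(t))$ has strong zero average over the rationals.
\end{main2}

We also recover the converses: given $\mathscr A_i$, the conclusion of Main
Theorem $i$ implies $\mathscr B_i$. We do not treat the complements in \cite{He} on
other global fields and on the rationality of local averages.

\subsection{Relation to earlier work}
\subsubsection{The algebraic side}
The study of root numbers in families by means of local formulae goes back to
Rohrlich \cite{Ro} and Manduchi \cite{Ma}. The plan of separating $\lambda(M)$ from a
product of local factors is Helfgott's, and our Theorem~\ref{thm:shape} is an
explicit version, over $\Q$, of \cite[Thm.~6.6]{He}. His argument was revisited by
Desjardins \cite{De1,De2} and summarised by Bettin, David and Delaunay
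\cite[\S2.1]{BDD}. These accounts deal with the Jacobi symbol by repeated
quadratic reciprocity along a Euclidean algorithm. The present proof dispenses
with three parts of the existing argument.
\begin{enumerate}
\item The Euclidean algorithm, with its auxiliary polynomials and changing sets
of excluded primes (\cite[\S5]{He}, \cite[Prop.~A.4]{De1}), gives way to the single
formula \eqref{eq:chi}. We use the product formula over number fields, which is
also quoted in that generality in \cite{He}.
\item The correction factors at primes with $p^2\mid B(x,y)$, worked out type by
type in \cite[Prop.~6.3]{He} and \cite[Thm.~3.4]{De1}, are never computed. One
definition, \eqref{eq:g}, serves at every place.
\item Nothing is needed about local root numbers near a singular fibre
\cite[Prop.~4.3--Thm.~4.8, Lem.~6.4]{He}.
\end{enumerate}

The tools themselves are not new. The continuity of the Jacobi symbol of two
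forms was also proved by Swinnerton-Dyer, for his Legendre--Jacobi function (see
\cite{SD}). The signs \eqref{eq:chi} are the local invariants of the corestriction of a
quaternion algebra, a standard device in the study of conic bundles \cite{CS}.
Hilbert symbols that disappear globally also accompany local root numbers in work on
the parity conjecture \cite{KT,DD}. Lemma~\ref{lem:local} is known
(\cite[Prop.~4.2]{He}, \cite[Prop.~3.3]{DD}). We include a proof, which follows
Helfgott's idea of matching torsion points by reduction, with the uniqueness of
minimal equations in place of his estimates.

\subsubsection{The analytic side}
Lemma~\ref{lem:tail} is the usual first step of the square-free sieve; compare
\cite{Gr} and \cite[\S2.1]{De1}. Truncating the product of local factors is the method
of \cite[\S7]{He}. We arrange it as one approximation statement, which covers both
kinds of average together with the coprimality condition.

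\section{Notation}
The letter $p$ denotes a prime and $v$ a place of $\Q$. For $n\ne0$ we put
$\lambda_p(n)=(-1)^{v_p(n)}$ and $\lambda_\infty(n)=1$, so that
$\lambda=\prod_v\lambda_v$ on non-zero integers. We write $\leg{\cdot}{p}$ and
$\leg{\cdot}{\pp}$ for the quadratic characters of residue fields. A symbol raised
to the power $0$ equals $1$.

\section{Local root numbers}

Consider an elliptic curve $E:Y^2=X^3+aX+b$, and put $D=4a^3+27b^2$. We use the
following standard facts.

\begin{enumerate}
\item[(T)] (\cite{Ta}.) Suppose $a,b$ lie in a discrete valuation ring with
valuation $\nu$ and perfect residue field of characteristic $\neq2,3$. The equation
is minimal if and only if $\nu(a)<4$ or $\nu(b)<6$. Its Kodaira type is then a
function of the triple $(\nu(a),\nu(b),\nu(D))$, the same function for all such
rings. The reduction is good when $\nu(D)=0$, multiplicative exactly when
$\nu(D)>0=\nu(b)$, and of type $\mathrm I_0^*$ exactly when the triple is
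$(\geq2,\geq3,6)$. A quadratic twist of a curve with good reduction is good or of
type $\mathrm I_0^*$.

\item[(W1)] (\cite{Ro2}.) Over $\Q$ we have $W(E)=\prod_vW_v(E)$, with
$W_\infty(E)=-1$. For $E$ over $\Q_p$ and any prime $\ell\ne p$, the sign $W_p(E)$ is
determined by the $\Gal(\overline\Q_p/\Q_p)$-module $T_\ell(E)$.

\item[(W2)] (\cite[Thm.~2(ii)]{Ro3}.) If $v_p(j(E))<0$, then $W_p(E)$ is determined
by the class of $-c_6=12^2\cdot6b$ in $\Q_p^*/\Q_p^{*2}$.

\item[(W3)] (\cite[Props.~2 and 3]{Ro}.) If $p\geq5$ and the equation is minimal
over $\Z_p$, then $W_p(E)$ is $1$, $-\leg{6b}{p}$ or $\leg{\kappa}{p}$ according as
the reduction is good, multiplicative or additive. Here $\kappa=-2$ for types
$\mathrm{III},\mathrm{III}^*$, $\kappa=-3$ for types $\mathrm{IV},\mathrm{IV}^*$, and
$\kappa=-1$ for the other additive types.
\end{enumerate}

At small primes, including $2$ and $3$, continuity will be enough.

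\begin{lem}\label{lem:local}
For every $p$, the sign $W_p(E)$ is a locally constant function on
$\{(a,b)\in\Q_p^2:D\neq0\}$.
\end{lem}

\begin{proof}
If $v_p(j(E))<0$, then $b\ne0$. A small change in $(a,b)$ preserves both this
inequality and the square class of $b$, so (W2) applies.

Otherwise $E$ has good reduction over a finite Galois extension $F$ of $\Q_p$
\cite[VII.5.5]{Si}. Choose a Weierstrass change of variables $\varphi$ over $F$ such
that $\varphi(E)$ has integral coefficients and unit discriminant. If $E'$ is given
by $(a',b')\in\Q_p^2$ close enough to $(a,b)$, then $\varphi(E')$ is integral and has
the same reduction as $\varphi(E)$. Fix a prime $\ell\neq p$. Reduction is an
isomorphism on $\ell$-power torsion \cite[VII.3.1, III.6.4]{Si}. Hence there is a
group isomorphism $\iota:E[\ell^\infty]\to E'[\ell^\infty]$, characterised on
non-zero points by
\begin{equation}\label{eq:iota}
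\varphi(\iota Q)\equiv\varphi(Q).
\end{equation}
This is a congruence between integral points, modulo the maximal ideal of the
valuation ring of $\overline\Q_p$.

Let $\sigma\in\Gal(\overline\Q_p/\Q_p)$. Both $\varphi(E)$ and $\varphi^\sigma(E)$ are
minimal equations for $E$ over $F$, so $\psi=\varphi\circ(\varphi^\sigma)^{-1}$ has
integral coefficients \cite[VII.1.3(b)]{Si}. Thus $\psi\circ\sigma$ preserves
congruences. Since $\psi\circ\sigma\circ\varphi=\varphi\circ\sigma$, applying
$\psi\circ\sigma$ to \eqref{eq:iota} gives
$\varphi(\sigma\iota Q)\equiv\varphi(\sigma Q)$, that is,
$\sigma\iota Q=\iota\sigma Q$. So $T_\ell(E)\cong T_\ell(E')$ as Galois modules, and
(W1) applies.
\end{proof}

\section{Reciprocity and binary forms}

Let $K$ be a number field and $w$ a place of $K$. The quadratic Hilbert symbol
$(\alpha,\beta)_w=\pm1$ depends only on the classes of $\alpha,\beta\in K_w^*$ modulo
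squares, and is therefore locally constant. We have
\begin{align}
(\alpha,\beta)_\pp&=\leg{\alpha}{\pp}^{v_\pp(\beta)}
 &&\text{if $\pp\nmid2$ and $v_\pp(\alpha)=0$},\label{eq:tame}\\
\prod_w(\alpha,\beta)_w&=1&&\text{if $\alpha,\beta\in K^*$};\label{eq:product}
\end{align}
see \cite[V.3.4, VI.8.1]{Ne}.

\begin{prop}\label{prop:rec}
Let $P$ be a primitive irreducible form, and $G$ a form of even degree not
divisible by $P$. There are locally constant functions
\[
\chi_v:\{(x,y)\in\Q_v^2:P(x,y)\neq0\}\to\{\pm1\}
\]
and a constant $p_0$ such that, for all coprime integers $x,y$ with $P(x,y)\ne0$,
\[
\prod_v\chi_v(x,y)=1,\qquad
\chi_p(x,y)=\leg{G(x,y)}{p}^{v_p(P(x,y))}\quad\text{for $p>p_0$}.
\]
\end{prop}

\begin{proof}
If $P\ne\pm y$, take a root $\theta$ of $P(T,1)$, and set $K=\Q(\theta)$,
$\xi=(\theta,1)$, $\Lambda=x-\theta y$. If $P=\pm y$, set $K=\Q$, $\xi=(1,0)$,
$\Lambda=y$. In both cases $P=c\,N_{K/\Q}\Lambda$ for an integer $c\neq0$, and
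$\gamma=G(\xi)$ is non-zero. Define
\begin{equation}\label{eq:chi}
\chi_v(x,y)=\prod_{w\mid v}\bigl(\gamma,\Lambda(x,y)\bigr)_w .
\end{equation}
As $\Lambda$ divides $P$ in $K[x,y]$, this is defined and locally constant where
$P\neq0$. The first identity is \eqref{eq:product}.

Let $p$ be so large that $p\nmid2c$ and $\gamma$ is a unit at every prime $\pp\mid p$
of $K$. Then $\xi$ is integral at these primes. Writing $f_\pp$ for the residue
degree and $n_\pp=v_\pp(\Lambda(x,y))\geq0$, we have
$v_p(P(x,y))=\sum_{\pp\mid p}f_\pp n_\pp$.

Suppose $n_\pp>0$. Then $(x,y)\equiv u\xi\pmod\pp$, with $u=y$ in the first case and
$u=x$ in the second, and $u\not\equiv0$ because $x,y$ are coprime. So
$G(x,y)\equiv u^{\deg G}\gamma$. Since $\deg G$ is even and $G(x,y)\in\Z$,
\[
\leg{\gamma}{\pp}=\leg{G(x,y)}{\pp}=\leg{G(x,y)}{p}^{f_\pp}.
\]
By \eqref{eq:tame}, $\chi_p(x,y)=\prod_{\pp\mid p}\leg{\gamma}{\pp}^{n_\pp}$, and the
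second identity follows.
\end{proof}

\section{A formula for the global root number}

Give $\E$ by a short Weierstrass equation over $\Z[T]$ that is minimal at every
finite place of $\Q(T)$. Homogenise its coefficients to forms $a,b$ of degrees
$4k,6k$, with $k\geq0$ as small as possible, and put $D=4a^3+27b^2$. The curve
\[
E_{x,y}:\ Y^2=X^3+a(x,y)X+b(x,y)
\]
is isomorphic to $\E(x/y)$ for all but finitely many $x/y$. For every place $P$,
including $P=y$, the multiplicities of $P$ in $a,b,D$ form the triple of a minimal
equation for $\E$ at $P$. (A zero form has multiplicity $\infty$.)

For each irreducible factor $P$ of $D$, set
\[
(\epsilon_P,G_P)=\begin{cases}(-1,\,6b)&\text{if $\E$ is multiplicative at $P$},\\
(1,\,\kappa)&\text{if $\E$ is additive at $P$},\end{cases}
\]
where $\kappa$ is the constant that (W3) assigns to the type of $\E$ at $P$. The
form $G_P$ has even degree, and $P\nmid G_P$ by (T). Let $\chi_{P,v}$ be the
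functions given by Proposition~\ref{prop:rec} for $P$ and $G_P$. On
$\{(x,y)\in\Q_v^2:D(x,y)\neq0\}$, define
\begin{equation}\label{eq:g}
g_v(x,y)=W_v(E_{x,y})\,\lambda_v(M(x,y))\prod_{P\mid D}\chi_{P,v}(x,y).
\end{equation}

\begin{thm}\label{thm:shape}
Each $g_v$ is locally constant, with values $\pm1$. There is a constant $p_0$ such
that, for all coprime integers $x,y$ with $D(x,y)\ne0$,
\begin{enumerate}
\item[(a)] $W(E_{x,y})=\lambda(M(x,y))\prod_vg_v(x,y)$;
\item[(b)] $g_p(x,y)=1$ whenever $p>p_0$ and $p^2\nmid B(x,y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Every factor in \eqref{eq:g} is locally constant, the first by
Lemma~\ref{lem:local}. Multiplying \eqref{eq:g} over all $v$ gives (a), as
$\prod_v\chi_{P,v}(x,y)=1$.

Take $p_0\geq3$ larger than the constants from Proposition~\ref{prop:rec}, the
contents of the non-zero forms among $a,b,D$, and the absolute values of the
resultants of all pairs of distinct irreducible factors of these forms. Let
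$p>p_0$. Since $x,y$ are coprime, $p$ divides the value at $(x,y)$ of at most one
such factor.

If $p\nmid D(x,y)$, then every factor in \eqref{eq:g} is $1$. Otherwise there is
exactly one $P\mid D$ with $n=v_p(P(x,y))>0$, and (b) is the assertion that
\begin{equation}\label{eq:want}
W_p(E_{x,y})=\epsilon_P^{\,n}\leg{G_P(x,y)}{p}^{n}.
\end{equation}
The triple of $E_{x,y}$ at $p$ is $n$ times that of $\E$ at $P$. If $n=1$, then by
(T) the equation of $E_{x,y}$ is minimal at $p$ and has the type of $\E$ at $P$; so
\eqref{eq:want} is (W3). If $n\geq2$ and $p^2\nmid B(x,y)$, then $P\nmid B$, so $\E$
has type $\mathrm I_0^*$ at $P$. The triple at $p$ is then $(\geq2n,\geq3n,6n)$.
Dividing $a(x,y)$ and $b(x,y)$ by $p^{4\lfloor n/2\rfloor}$ and
$p^{6\lfloor n/2\rfloor}$, we find good reduction for $n$ even and type
$\mathrm I_0^*$ for $n$ odd. By (W3), $W_p(E_{x,y})=\leg{-1}{p}^n$, which is
\eqref{eq:want}.
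\end{proof}

\section{Averages of the global root number}

We treat the integers ($i=1$) and the rationals ($i=2$) together. Let
\[
\Omega_1(N)=\{(n,1):1\leq n\leq N\},\qquad \Omega_2(N)=\Z^2\cap[-N,N]^2 .
\]
Densities of subsets of $\Z^2$ are taken relative to $\Omega_i(N)$ as $N\to\infty$.
A line through the origin has density $0$. From now on $\mathscr A_i$ and
$\mathscr B_i$ denote the hypotheses of Main Theorem $i$.

Call a bounded function on $\Z^2$ \emph{balanced} if its sum over
$C\cap\Omega_i(N)$ is $o(N^i)$ for every cell $C$. Up to finitely many elements, the
sets $\{n\geq1:(n,1)\in C\}$ are just the arithmetic progressions and the empty set.
So, for both values of $i$, hypothesis $\mathscr B_i$ says that $\lambda\circ M$ is
balanced.

A \emph{step function} is a finite linear combination of indicator functions of
cells. Two cells are disjoint or meet in a cell, so a step function times a
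balanced function is balanced. Lastly, put
\[
R(x,y)=\begin{cases}W(\E(x/y))&\text{if $\gcd(x,y)=1$},\\0&\text{otherwise}.\end{cases}
\]

\subsection{Discarding the large primes}

\begin{lem}[$\mathscr A_i$]\label{lem:tail}
Let $X_z$ consist of the pairs in $\Z^2$ with a common prime factor $p>z$, together
with the coprime pairs for which $p^2\mid B(x,y)$ for some prime $p>z$. Then $X_z$
has upper density $O(1/z)$ as $z\to\infty$.
\end{lem}

\begin{proof}
Pairs of the first kind occur only for $i=2$. They have upper density $O(1/z)$,
because
\begin{equation}\label{eq:gcd}
|\Omega_2(N)\cap d\Z^2\setminus\{(0,0)\}|\leq8N^2/d^2\qquad(d\geq1).
\end{equation}

Now consider coprime pairs. As $B$ is square-free, $B(T,1)$ and $B(1,T)$ are
non-zero and have only simple roots modulo any large prime $p$. Each then has at
most $\deg B$ roots modulo $p^2$. Thus, for a fixed $y$ prime to $p$, the condition
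$p^2\mid B(x,y)$ leaves $O(N/p^2+1)$ values of $x$. If $p\mid y$, then $i=2$ and
$p\nmid x$, and we exchange the variables. The primes $z<p\leq N$ therefore account
for
\[
\ll\sum_{z<p\leq N}N^{i-1}\Bigl(\frac N{p^2}+1\Bigr)
\leq\frac{N^i}{z}+N^{i-1}\pi(N)=\frac{N^i}z+o(N^i)
\]
pairs in $\Omega_i(N)$, for $z$ a large integer. By $\mathscr A_i$, the primes $p>N$
account for $o(N^i)$.
\end{proof}

\subsection{Approximation by step functions}

\begin{prop}[$\mathscr A_i$]\label{prop:approx}
For every $\varepsilon>0$ there is a step function $s:\Z^2\to\{0,\pm1\}$ such that
$R=s\cdot(\lambda\circ M)$ outside a set of upper density less than $\varepsilon$.
\end{prop}

\begin{proof}
Fix $z>p_0$ such that $X_z$ has upper density less than $\varepsilon/2$. Let
$r\geq1$. For $p\leq z$, let $s_p:\Z_p^2\to\{0,\pm1\}$ equal $g_p$ on the open and
closed set
\[
\{(x,y)\in\Z_p^2\setminus p\Z_p^2:\ p^r\nmid D(x,y)\},
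\]
and $0$ elsewhere. Being locally constant on a compact group, $s_p$ is periodic
modulo a power of $p$. Let $s_\infty$ equal $g_\infty$ where $yD(x,y)\ne0$, and $0$
elsewhere. It is constant on each of the finitely many sectors on which
$yD(x,y)\neq0$. Hence $s=s_\infty\prod_{p\leq z}s_p$ is a step function.

Discard $X_z$, the finitely many lines on which $yD(x,y)=0$ or $E_{x,y}$ is not
isomorphic to $\E(x/y)$, and the pairs with $p^r\mid D(x,y)$ for some $p\leq z$. At a
remaining coprime pair, $R=s\cdot(\lambda\circ M)$ by Theorem~\ref{thm:shape}. Any
other remaining pair has a common prime factor $p\le z$, so both sides vanish.

The density of the pairs with $p^r\mid D(x,y)$ is the Haar measure of the same
condition in $\Z_p\times\{1\}$ (if $i=1$) or in $\Z_p^2$ (if $i=2$). As $r\to\infty$, it
decreases to the measure of the zero set of $D$, which is $0$. We choose $r$ so that
these densities, for $p\leq z$, add up to less than $\varepsilon/2$.
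\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Main Theorems 1 and 2]
Let $C$ be a cell, and take $\varepsilon$ and $s$ as in
Proposition~\ref{prop:approx}. By $\mathscr B_i$, the function
$s\cdot(\lambda\circ M)$ is balanced. Therefore
\[
\limsup_{N\to\infty}\frac1{|\Omega_i(N)|}
\Bigl|\sum_{(x,y)\in C\cap\Omega_i(N)}R(x,y)\Bigr|\leq2\varepsilon .
\]
As $\varepsilon$ is arbitrary, $R$ is balanced. For $i=1$ this is Main Theorem 1.

For $i=2$ we must still check that, if $C=S\cap(\mathbf u+L)$ contains a coprime pair,
then its coprime pairs have positive lower density. We may take $\mathbf u$ coprime.
Let $m=[\Z^2:L]$, and let $\delta>0$ be the density of
$C'=S\cap(\mathbf u+m\Z^2)\subset C$. The set $C'\cap p\Z^2$ is empty if $p\mid m$, and
has density $\delta/p^2$ otherwise. By \eqref{eq:gcd}, the union of these sets over
$p>z$ has upper density $O(1/z)$. Letting $z\to\infty$, we see that the coprime pairs in
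$C'$ have lower density at least $\delta(1-\sum_pp^{-2})>0$.
\end{proof}

The argument can be reversed.

\begin{prop}[$\mathscr A_i$]
If $W(\E(t))$ has strong zero average over the integers ($i=1$) or over the
rationals ($i=2$), then $\mathscr B_i$ holds.
\end{prop}

\begin{proof}
The assumption implies that $R$ is balanced. Let $\lambda^*$ equal $\lambda\circ M$ on
coprime pairs and $0$ elsewhere. Away from finitely many lines,
$R=s\cdot(\lambda\circ M)$ implies $\lambda^*=sR$. So $\lambda^*$ is balanced, by the
argument just given. This settles the case $i=1$.

For $i=2$, sort the non-zero pairs in a cell $C$ by their greatest common divisor $d$.
The set $\{(x,y)\in\Z^2:(dx,dy)\in C\}$ is a cell or is empty, and
$\lambda(M(dx,dy))=\lambda(d)^{\deg M}\lambda(M(x,y))$. Hence each fixed $d$
contributes $o(N^2)$ to the sum of $\lambda\circ M$ over $C\cap\Omega_2(N)$. By
\eqref{eq:gcd}, all $d>z$ together contribute $O(N^2/z)$. Now let $z\to\infty$.
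\end{proof}

\begin{Rem}
If $M(T,1)$ is constant ($i=1$), or $M$ is constant ($i=2$), then $\lambda\circ M=1$ on
$\Omega_i(N)$, and Proposition~\ref{prop:approx} approximates $R$ by $s$ itself. The
mean of $s$ factors by the Chinese remainder theorem. Letting $r$ and then $z$ tend to
infinity, we find that under $\mathscr A_i$ the mean of $R$ is $c_\infty\prod_p\int g_p$.
Here $c_\infty$ is the mean of $s_\infty$, and the integrals are over $\Z_p\times\{1\}$ or
$\Z_p^2\setminus p\Z_p^2$. For $i=2$, multiplying by $\zeta(2)$ gives the mean over
coprime pairs. These are the product formulae of \cite[Props.~7.9 and 7.10]{He},
with the integrands given explicitly by \eqref{eq:g}.
\end{Rem}

\end{document}
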